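\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Rigid arc-presentations of links.\\
Small cancellation and monotonic simplification of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle
\begin{abstract}
C.\,Weinbaum showed that a prime alternating diagram gives the group of its link a small cancellation structure. We prove a counterpart of this theorem for the rigid rectangular diagrams of I.\,Dynnikov, and for a somewhat wider class that we call stiff. The group of such a link is the fundamental group of an explicit finite square complex which is locally quadric in the sense of N.\,Hoda. Consequently, every rectangular path in the complement of the link can be simplified monotonically to a shortest path in its homotopy class, and the result is unique up to length-preserving moves. This yields a greedy solution of the word problem, a test for non-simplifiability of rectangular diagrams, and a normal form for singular essential tori. The results do not cover all links.
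\end{abstract}

\tableofcontents

\section*{Introduction}

A classification problem is solved by monotonic simplification if any presentation of an object can be brought to a standard one by elementary moves that never increase its complexity. Dynnikov~\cite{dyn} proved that arc-presentations of links, or equivalently rectangular diagrams, solve three problems in this way: recognizing the unknot, splitting a link, and factorizing a link. His proof develops the foliated surface technique of J.\,Birman and W.\,Menasco~\cite{bm4,bm5} and of P.\,Cromwell~\cite{crom}. It underlies M.\,Lackenby's polynomial bound on Reidemeister moves~\cite{lack} and the proof of the Jones conjecture by Dynnikov and M.\,Prasolov~\cite{bypass}.

One would like to know which other problems yield to the same approach. Finding essential tori and recognizing arbitrary links are the two proposed in~\cite{ds}. A.\,Kazantsev~\cite{kaz} found an obstacle to the first, and the second is tied to the classification of Legendrian links~\cite{bypass,dp}.

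Here we consider problems of \emph{homotopy} in the link complement. The simplification procedure of~\cite{dyn} needs an embedded surface: a positively curved vertex is removed by rearranging the whole link, and embeddedness guarantees that the other sheets of the surface survive this. A null-homotopy is a singular disk, so a different argument is required.

For ordinary planar diagrams, the model result is due to Weinbaum~\cite{wein}: the Dehn presentation of a reduced prime alternating diagram satisfies the small cancellation conditions $C(4)$--$T(4)$. In geometric terms, the Dehn complex of such a diagram is a non-positively curved square complex. Dynnikov~\cite[\S3.4]{dyn} proposed a rectangular analogue of alternating diagrams. He called a rectangular diagram \emph{rigid} if any two neighbouring horizontal edges interleave, and so do any two neighbouring vertical edges, and he showed that a rigid diagram presents a non-trivial non-split prime link. We shall see that the analogy extends to the link group.

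The construction is elementary. Draw a rectangular diagram with $n$ vertical and $n$ horizontal edges on a torus. Between every two neighbouring vertical edges draw a vertical circle, called a \emph{gap}. Between every two neighbouring horizontal edges draw a horizontal circle, called a \emph{sector}. A \emph{path} of length $\ell$ is a sequence $u_0u_1\dots u_\ell$ in which gaps and sectors alternate. It determines a path in the complement of the link. Two gaps $a\ne b$ and two sectors $x\ne y$ form a \emph{square} if, in one of the two annuli bounded by $x$ and $y$, no horizontal edge has its endpoints separated by $a$ and $b$. The complex $X(L)$ is the complete bipartite graph on the gaps and sectors, with a $2$-cell attached along the cycle $axby$ for each square.

There are two \emph{elementary moves} of paths:
\begin{enumerate}
\item a \emph{shift} $uvw\mapsto uv'w$, where $uvwv'$ is the boundary of a square;
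\item a \emph{cancellation} $uvu\mapsto u$.
\end{enumerate}
They play the parts of an exchange move and a destabilization, but the link stays fixed, and the path may pass through itself.

In~\ref{stiffsec} we define \emph{stiff} arc-presentations. These include the rigid ones, and, more generally, all non-split arc-presentations in which no sequence of arc exchange moves makes a vertex exchange move possible. The term `locally quadric' is explained in~\ref{quadsec}. It is the square complex form of the $C(4)$--$T(4)$ condition, introduced by Hoda~\cite{hoda}. Our main result is this.

\begin{theorem}\label{th1}
Let $L$ be a stiff arc-presentation.
\begin{enumerate}
\item The complex $X(L)$ is locally quadric, and $\pi_1(X(L))\cong\pi_1(S^3\setminus L)$.
\item Any path of length $\ell$ can be transformed into a shortest path in its homotopy class, relative to the endpoints, by at most $\ell^2/4$ shifts and cancellations.
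\item Any two shortest paths in the same homotopy class are related by shifts.
\end{enumerate}
\end{theorem}

The idea of removing vertices of valence two and three comes from~\cite{bm4,bm5,crom,dyn}, and stiffness is precisely the absence of the configurations that give such vertices on the binding circle there. What we add is the complex $X(L)$, in which all the necessary replacements are local and therefore apply to singular surfaces. Assertions 2 and 3 are derived from assertion 1 by standard arguments of metric graph theory.

We should say plainly what is not achieved. Theorem~\ref{th1} does not extend monotonic simplification to the recognition of arbitrary links. Its hypothesis is restrictive, although it is easy to check and holds for many non-alternating links. We do not know whether the group of every prime link is the fundamental group of a finite locally quadric complex.

\section{Preliminaries}

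\subsection{Arc-presentations}
We use the conventions of~\cite{dyn}. The sphere $S^3$ is the join $S^1_\varphi*S^1_\theta$. The circle $S^1_\varphi$ is the \emph{binding}, and the open disk spanning it through a point $t\in S^1_\theta$ is the \emph{page} $t$. An \emph{arc-presentation} $L$ of complexity $n$ is a link that meets the binding in $n$ \emph{vertices} and consists of $n$ \emph{arcs} lying in $n$ distinct pages, each joining two distinct vertices. These pages are called \emph{occupied}.

The rectangular diagram of $L$ lies in $S^1_\varphi\times S^1_\theta$. It has a \emph{corner} at $(s,t)$ whenever the arc in the page $t$ ends at $s$. Horizontal edges correspond to arcs and vertical edges to vertices. Two arcs are \emph{interleaved} if their four endpoints are distinct and alternate on the binding. Two vertices are \emph{interleaved} if the four pages of their arcs are distinct and alternate on $S^1_\theta$.

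An \emph{arc exchange move} interchanges the pages of two neighbouring arcs that have no common endpoint and are not interleaved. A \emph{vertex exchange move} is defined symmetrically. The arc-presentation is \emph{rigid} if any two neighbouring arcs are interleaved and any two neighbouring vertices are interleaved.

\subsection{Gaps, sectors, and squares}
Choose one point in each component of the complement of the vertices in $S^1_\varphi$, and call these points \emph{gaps}. Choose one point in each component of the complement of the occupied pages in $S^1_\theta$, and call these points \emph{sectors}. An \emph{interval} is a closed arc of $S^1_\theta$ whose endpoints are two distinct sectors.

The endpoints of an arc of $L$ divide the gaps into two non-empty sets, the \emph{sides} of the arc. For an interval $J$ and gaps $a,b$, we write $a\sim_Jb$ if $a$ and $b$ are on the same side of every arc whose page belongs to $J$. Two properties are immediate:
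\begin{itemize}
\item[(A)] for each $J$, the relation $\sim_J$ is an equivalence relation;
\item[(B)] if $J\subset J'\cup J''$, $a\sim_{J'}b$, and $a\sim_{J''}b$, then $a\sim_Jb$.
\end{itemize}
In (B) we allow $J'=J''$.

For gaps $a\ne b$ and sectors $x\ne y$, we say that $[a,b;x,y]$ is a \emph{square} if $a\sim_Jb$ for at least one of the two intervals $J$ with endpoints $x,y$. Such an interval is said to \emph{support} the square. The order of $a,b$ and that of $x,y$ are irrelevant. This is the definition given in the Introduction.

Let $\Gamma\subset S^3\setminus L$ be the union of all the segments $a*x$, where $a$ is a gap and $x$ a sector. It is a complete bipartite graph, and \emph{paths} are its edge-paths. The complex $X=X(L)$ is obtained from $\Gamma$ by attaching one $2$-cell along $axby$ for each square $[a,b;x,y]$.

\begin{prop}\label{pi1}
For any arc-presentation $L$, the inclusion $\Gamma\subset S^3\setminus L$ extends to a map $X\to S^3\setminus L$ that induces an isomorphism of fundamental groups.
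\end{prop}

\begin{proof}
The binding and the occupied pages divide the manifold $S^3\setminus L$ into open cells. There is a $3$-cell for each sector, a $1$-cell for each gap, and two $2$-cells for each occupied page, namely, the halves into which the arc cuts it. There are no $0$-cells.

By general position, the fundamental groupoid of $S^3\setminus L$ based at the sectors has the following presentation. Each half-page $H$ gives a generator $e_H$, which crosses $H$ from a sector $x$ to the next sector $x'$. Each gap $a$ gives a relator, the product of the $n$ generators $e_H$ for the half-pages adjacent to $a$.

The disk bounded by this relator meets the binding at $a$. Subdivide it into $n$ triangles by the segments $a*x$. The generators are now the $e_H$ and the edges of $\Gamma$, and the relations are $e_H=xax'$, one for each gap $a$ adjacent to $H$. Every half-page is adjacent to some gap, so the generators $e_H$ can be eliminated. What remains are the relations
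$$xax'=xbx',$$
where $x,x'$ are consecutive sectors and $a,b$ are on the same side of the arc between them.

Each of these relations is the boundary of a square. Conversely, if $J$ supports a square, then the boundary of that square is a consequence of these relations for the consecutive sectors of $J$.
\end{proof}

\subsection{Stiff arc-presentations}\label{stiffsec}
A \emph{$k$-cover at a gap $a$} consists of intervals $J_1,\dots,J_k$ whose union is $S^1_\theta$, together with gaps $b_1,\dots,b_k$ different from $a$, such that $a\sim_{J_i}b_i$ for all $i$. The gaps $b_i$ need not be distinct. We call $L$ \emph{stiff} if it has no $k$-cover with $k\leqslant3$. This can clearly be checked in polynomial time.

An arc-presentation is \emph{split} if there are two distinct gaps that are on the same side of every arc.

\begin{prop}\label{stiff}
Suppose that $L$ is not split, and that no arc-presentation obtained from $L$ by a sequence, possibly empty, of arc exchange moves admits a vertex exchange move. Then $L$ is stiff. In particular, rigid arc-presentations are stiff.
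\end{prop}

\begin{proof}
Assume the contrary. Among all covers in all the arc-presentations obtained from $L$ by arc exchange moves, take one with the smallest $k$. Then $k=2$ or $k=3$. By shrinking the intervals, we may assume that their interiors are disjoint.

Suppose that $k=3$. The gaps $b_i$ are distinct, since otherwise two of the intervals could be merged by (B). Number them so that $a,b_1,b_2,b_3$ occur on the binding in this cyclic order. The chord $ab_2$ divides the binding into two parts, and each arc with page in $J_2$ has both endpoints in one of them. Call the arc \emph{left} if this is the part containing $b_1$, and \emph{right} otherwise. A left arc and a right arc have no common endpoint and are not interleaved. Hence, by arc exchange moves, we can gather the right arcs at the end of $J_2$ adjacent to $J_1$, and the left arcs at the end adjacent to $J_3$. A right arc does not separate $a$ from $b_1$, and a left arc does not separate $a$ from $b_3$. Enlarging $J_1$ and $J_3$ accordingly gives a $2$-cover, contrary to the choice of $k$.

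So $k=2$. If $b_1=b_2$, then $L$ is split. Otherwise $b_1,a,b_2$ divide the vertices into three non-empty blocks, and the two blocks adjacent to $a$ can be interchanged by a generalized exchange move in the sense of~\cite[\S1.6]{dyn}. It is shown there that this move is a composition of ordinary exchange moves. Since it changes the cyclic order of the vertices, one of these is a vertex exchange move. The first such move contradicts the hypothesis.

Finally, a rigid arc-presentation admits no exchange move at all. It is not split, because a split one has two neighbouring arcs belonging to different parts, and these are not interleaved.
\end{proof}

\subsection{Quadric complexes}\label{quadsec}
Hoda~\cite{hoda} calls a square complex \emph{locally quadric} if the following conditions hold.
\begin{itemize}
\item[(Q1)] The attaching map of every square is an immersion.
\item[(Q2)] Two squares that agree along three consecutive edges coincide.
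\item[(Q3)] If a disk diagram consists of two squares around an interior vertex of valence two, and its boundary is immersed, then the boundary bounds a single square.
\item[(Q4)] If a disk diagram consists of three squares around an interior vertex of valence three, and its boundary is immersed, then this boundary hexagon bounds two squares meeting along one of its three long diagonals.
\end{itemize}
A simply connected locally quadric complex is \emph{quadric}, and a group acting properly and cocompactly on one is a \emph{quadric group}. All groups with a finite $C(4)$--$T(4)$ presentation are quadric~\cite{hoda}.

We shall use the following result of~\cite{hoda}, which relies on H.-J.\,Bandelt's characterization of hereditary modular graphs~\cite{band}. Distances are measured in the $1$-skeleton.

\begin{prop}[Hoda, Bandelt]\label{modular}
In a quadric complex, every embedded $4$-cycle bounds a square, and any three vertices have a median, that is, a vertex lying on a shortest path between each two of them.
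\end{prop}

\section{Proof of the main result}

Let $L$ be stiff. The proof has three steps.
\begin{enumerate}
\item We verify (Q3). The interior vertex is either a sector or a gap, and stiffness is needed only in the second case.
\item We verify (Q4), with the same two cases.
\item We show that a path which is not shortest contains a certain pattern, a ladder, along which it can be shortened.
\end{enumerate}

Conditions (Q1) and (Q2) hold by construction. Indeed, squares are attached along embedded $4$-cycles of a complete bipartite graph, three consecutive edges determine such a cycle, and at most one square is attached to each cycle.

\subsection{Vertices of valence two}

\begin{lemma}\label{two}
\textup{(i)} If $[a,b;x,y]$ and $[a,b;x,z]$ are squares and $y\ne z$, then $[a,b;y,z]$ is a square.

\textup{(ii)} If $[a,b;x,y]$ and $[a,c;x,y]$ are squares and $b\ne c$, then $[b,c;x,y]$ is a square.
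\end{lemma}

\begin{proof}
Let $J'$ and $J''$ support the two given squares.

(i) Both intervals contain $x$, so $J'\cup J''$ is connected. It contains $y$ and $z$, and hence an interval $J$ with these endpoints. By (B), we have $a\sim_Jb$.

(ii) Both intervals have endpoints $x,y$. If they were different, they would form a $2$-cover at $a$. So $J'=J''$, and (A) gives $b\sim_{J'}c$.
\end{proof}

The inequalities $y\ne z$ and $b\ne c$ say exactly that the boundary of the diagram in (Q3) is immersed. Thus (Q3) holds.

\subsection{Vertices of valence three}
In a diagram as in (Q4), the three neighbours of the interior vertex have distinct images in $X$, because each two of them are opposite vertices of a square. If the boundary is immersed, the other three boundary vertices also have distinct images. So (Q4) amounts to the following.

\begin{lemma}\label{three}
\textup{(i)} Let $[a_2,a_3;x,y_1]$, $[a_3,a_1;x,y_2]$, $[a_1,a_2;x,y_3]$ be squares, with $y_1,y_2,y_3$ distinct. Then, after a permutation of the indices,
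$$[a_1,a_2;y_1,y_3]\quad\text{and}\quad[a_1,a_3;y_1,y_2]$$
are squares.

\textup{(ii)} Let $[a,b_1;x_2,x_3]$, $[a,b_2;x_3,x_1]$, $[a,b_3;x_1,x_2]$ be squares, with $b_1,b_2,b_3$ distinct. Then, after a permutation of the indices,
$$[b_2,b_3;x_1,x_2]\quad\text{and}\quad[b_2,b_1;x_2,x_3]$$
are squares.
\end{lemma}

In (i), the two new squares fill the hexagon $a_1y_3a_2y_1a_3y_2$ and meet along $a_1y_1$. In (ii), they fill $x_1b_3x_2b_1x_3b_2$ and meet along $x_2b_2$.

\begin{proof}
Let $J_1,J_2,J_3$ support the three given squares, in the order listed.

(i) All three intervals have $x$ as an endpoint, so two of them leave $x$ in the same direction. Permuting the indices, we may assume that $J_1\subset J_2$. The closure of $J_2\setminus J_1$ is an interval with endpoints $y_1,y_2$, and it supports $[a_1,a_3;y_1,y_2]$ by (B).

By (B) again, $a_1\sim_{J_1}a_3$. Since $a_3\sim_{J_1}a_2$, property (A) shows that $[a_1,a_2;x,y_1]$ is a square. Applying Lemma~\ref{two}(i) to this square and $[a_1,a_2;x,y_3]$, we obtain the square $[a_1,a_2;y_1,y_3]$.

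(ii) There is no $3$-cover at $a$, so some point of $S^1_\theta$ belongs to none of the intervals. Cutting the circle there turns them into segments of a line. Permuting the indices, we may assume that $x_2$ lies between $x_1$ and $x_3$ on this line. Then $J_2=J_3\cup J_1$, and (B) gives
$$b_2\sim_{J_3}a\sim_{J_3}b_3,\qquad b_2\sim_{J_1}a\sim_{J_1}b_1.$$
Both squares now exist by (A).
\end{proof}

Together with Proposition~\ref{pi1}, this proves assertion 1 of Theorem~\ref{th1}.

\subsection{Simplifying a path}
A path $u_0u_1\dots u_{k+1}$ with $k\geqslant1$ is a \emph{ladder} if there is a path $w_1\dots w_k$ such that $w_1=u_0$, $w_k=u_{k+1}$, and the cycle $w_iu_iu_{i+1}w_{i+1}$ bounds a square for each $i=1,\dots,k-1$. For $k=1$ this just means $u_0=u_2$.

Given a ladder, we shift $u_1$ to $w_2$, then $u_2$ to $w_3$, and so on. After $k-1$ shifts the path is $w_1\dots w_ku_kw_k$, and one cancellation turns it into $w_1\dots w_k$. We call this \emph{removing the ladder}. It takes $k$ moves and reduces the length by two.

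\begin{lemma}\label{ladder}
A path is shortest in its homotopy class if and only if none of its subpaths is a ladder.
\end{lemma}

\begin{proof}
We have just seen that a path containing a ladder is not shortest.

For the converse, lift the path to the universal cover $\widetilde X$. This is a quadric complex whose $1$-skeleton is bipartite and has no multiple edges. Write $u_0u_1\dots$ for the lift and $d$ for the distance. Suppose that the lift is not shortest, and let $k$ be the least index with $d(u_0,u_{k+1})<k+1$. Then $d(u_0,u_i)=i$ for $i\leqslant k$, and $d(u_0,u_{k+1})=k-1$ by parity.

We construct vertices $w_k,w_{k-1},\dots$ such that $w_i$ is adjacent to $u_i$ and $d(u_0,w_i)=i-1$. Put $w_k=u_{k+1}$. If $w_i=u_{i-1}$, we stop; this happens at the latest for $i=1$. Otherwise $d(u_{i-1},w_i)=2$, and we let $w_{i-1}$ be a median of $u_0,u_{i-1},w_i$. Since $u_{i-1}$ and $w_i$ are equidistant from $u_0$, the median is neither of them. So it is adjacent to both, and $d(u_0,w_{i-1})=i-2$. The cycle $w_{i-1}u_{i-1}u_iw_i$ is embedded, so it bounds a square by Proposition~\ref{modular}.

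If the construction stops at $i=j$, then $u_{j-1}\dots u_{k+1}$ projects to a ladder in $X$.
\end{proof}

A ladder in a path of length $\ell$ is removed by at most $\ell-1$ moves. Removing ladders as long as there are any, we reach a shortest path after at most
$$(\ell-1)+(\ell-3)+\dots\leqslant\ell^2/4$$
moves. This proves assertion 2.

Assertion 3 follows by induction on the length. Let $p$ and $p'$ be shortest paths in $\widetilde X$ from $o$ to $u$, and let $v,v'$ be their penultimate vertices. If $v=v'$, the induction hypothesis applies directly. Otherwise, a median $z$ of $o,v,v'$ is adjacent to $v$ and $v'$, and $zvuv'$ bounds a square. Choose a shortest path $q$ from $o$ to $z$. By the induction hypothesis, shifts take $p$ to $qvu$ and $p'$ to $qv'u$. These two paths differ by one shift. Theorem~\ref{th1} is proved.

\section{Applications}

\subsection{An algorithm for the word problem}
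Lemma~\ref{ladder} allows ladders to be removed in any order. So the simplification is strictly monotonic in terms of ladder removals, and no search through the paths of a given length is required.

\begin{coro}\label{alg}
Given a stiff arc-presentation of complexity $n$ and a path of length $\ell$, one can find a shortest homotopic path in $O(n^4+n^2\ell^2)$ operations. In particular, one can decide within this bound whether a closed path is null-homotopic in $S^3\setminus L$. The shortest paths form a regular language.
\end{coro}

\begin{proof}
First tabulate the squares. For each $a,b,x$, it suffices to move from $x$ in both directions until an arc separating $a$ from $b$ is met. The table takes $O(n^4)$ operations.

To find a ladder in $u_0\dots u_\ell$, compute successively the sets $W_1=\{u_0\}$ and
$$W_{i+1}=\{u_i\}\cup\{w':\ wu_iu_{i+1}w'\text{ bounds a square for some }w\in W_i\}.$$
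A ladder ends at $u_{i+1}$ exactly when $u_{i+1}\in W_i$. Each step takes $O(n^2)$ operations, and the ladder itself is recovered by keeping back pointers. At most $\ell/2$ ladders are removed.

The pair $(u_i,W_i)$ takes finitely many values, so this scan is performed by a finite automaton. By Lemma~\ref{ladder}, the automaton recognizes the shortest paths.
\end{proof}

\subsection{Non-alternating links with quadric groups}
The examples of rigid diagrams in~\cite[\S3.4]{dyn} include torus links and a two-component link with zero Alexander polynomial. Here is a larger supply.

Identify the join with the round sphere. The four corners $\{s,s+\pi\}\times\{t,t+\pi\}$ then present a great circle. For $m\geqslant2$ and a permutation $\sigma$ of $\{1,\dots,m\}$, let $L_\sigma$ be the union of the $m$ great circles with $(s,t)=(\pi i/m,\pi\sigma(i)/m)$.

\begin{coro}
For every $\sigma$, the group of $L_\sigma$ is quadric. For $m\geqslant3$, the link $L_\sigma$ is not alternating.
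\end{coro}

\begin{proof}
Two different pairs of antipodal points of a circle always alternate. Neighbouring arcs of $L_\sigma$ belong to different components, and so do neighbouring vertices. Hence $L_\sigma$ is rigid, and Theorem~\ref{th1} applies.

Any two components have linking number $\pm1$. So the link is non-split and its crossing number $c$ is at least $m(m-1)$. By~\cite{mb}, an arc-presentation of a non-split alternating link has at least $c+2$ arcs. But $L_\sigma$ has $2m$ arcs, and $2m<m(m-1)+2$ for $m\geqslant3$.
\end{proof}

\begin{rem}
Every link is a sublink of a rigid one. Take an arc-presentation in which no two vertices and no two occupied pages are antipodal. For each arc, in the page $t$ say, add two great circles as above, with arcs in the pages $t-\varepsilon$ and $t+\varepsilon$ that are interleaved with the given arc. Do the same at each vertex. Choose the free coordinates of the new circles generically, and then take $\varepsilon$ small. Each old arc or vertex is now interleaved with both its neighbours. Any other two neighbours are interleaved because they belong to different great circles.
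\end{rem}

\subsection{A test for non-simplifiability}
An arc-presentation is \emph{simplifiable} if it admits a destabilization after a sequence of exchange moves. By~\cite{bypass}, this is equivalent to the destabilizability of one of the two associated Legendrian links. The following test may apply even when many exchange moves are available.

Let $L_0$ be a union of components of an arc-presentation $L$, and suppose that $L_0$ is rigid by itself. Any other component $K$ determines a closed path $p_K$ in $X(L_0)$: slide the vertices of $K$ to gaps of $L_0$, and its arcs to sectors of $L_0$, without passing vertices or arcs of $L_0$. This path is freely homotopic to $K$ in $S^3\setminus L_0$, and its length is twice the number of arcs of $K$.

\begin{coro}
Suppose that, for every component $K$ of $L\setminus L_0$, no power of $p_K$ contains a ladder. Then $L$ is not simplifiable. The hypothesis can be checked in polynomial time.
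\end{coro}

\begin{proof}
By Lemma~\ref{ladder}, every power of $p_K$ is shortest. If a closed path $q$ is freely homotopic to $p_K$, there is a constant $C$ such that $N|p_K|\leqslant N|q|+C$ for all $N$, where $|\cdot|$ denotes length. Thus $|q|\geqslant|p_K|$.

Since $L_0$ is rigid, no exchange move of $L$ involves two edges of $L_0$, and no destabilization applies to $L_0$. So each exchange move can be carried out with $L_0$ fixed, and it preserves the free homotopy classes of the other components in $S^3\setminus L_0$. A subsequent destabilization of $K$ would give a closed path that is freely homotopic to $p_K$ and shorter, which is impossible.

It remains to bound the powers to be examined. Suppose that a ladder in a power of $p_K$ has $w_i=w_j$ for some $i<j$ with $j-i$ divisible by $|p_K|$. Deleting the part between $i$ and $j$ gives a shorter ladder in a power of $p_K$. So it suffices to look for ladders with $k\leqslant n|p_K|$, where $n$ is the complexity of $L_0$. This is done by the scan of Corollary~\ref{alg}.
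\end{proof}

\subsection{Singular tori}
Tilings of embedded essential tori in the complement of an arc-presentation are studied in~\cite{kaz}. For a rigid $L$, Theorem~\ref{th1} gives a normal form for all subgroups $\mathbb Z^2$ of the link group.

By an \emph{empty rectangle} we mean a set $I\times J$ containing no corner of the diagram, where $J$ is an interval and $I$ is an arc of the binding between two distinct gaps. Every empty rectangle determines a square. For a rigid $L$, this correspondence is a bijection. Indeed, the interval $J$ supporting a square $[a,b;x,y]$ is unique, as there is no $2$-cover. Neighbouring arcs are interleaved, so all the arcs with pages in $J$ have their endpoints in the same component of $S^1_\varphi\setminus\{a,b\}$. The arc $I$ must be the closure of the other component.

An empty rectangle is \emph{maximal} if it is contained in no larger one.

\begin{theorem}
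Let $L$ be rigid. Up to conjugacy, every subgroup $\mathbb Z^2$ of the link group is represented by a map to $X(L)$ of a torus tiled by squares, four at each vertex, in which every tile corresponds to a maximal empty rectangle.
\end{theorem}

\begin{proof}
We use the flat torus theorem of Hoda and Z.\,Munro~\cite{hm}: if $\mathbb Z^2$ acts metrically properly on a quadric complex, then the complex contains an invariant isometrically embedded copy of the square tiling of the plane. Let $P\subset\widetilde X$ be such a plane. The action is free, so the quotient of $P$ is a tiled torus. We must show that its rectangles are maximal.

Consider two squares of $P$ with a common edge. Let them project to $[a,b_1;x,y_1]$ and $[a,b_2;x,y_2]$, the common edge projecting to $ax$, and let $I_1\times J_1$ and $I_2\times J_2$ be their rectangles. Suppose that $I_1$ and $I_2$ leave $a$ in the same direction, say $I_1\subset I_2$. Then $I_1\times J_2$ is empty, so $[a,b_1;x,y_2]$ is a square. Hence the vertex over $b_1$ in the first square and the vertex over $y_2$ in the second are adjacent in $\widetilde X$. Their distance in $P$ is three, a contradiction. So $I_1$ and $I_2$ leave $a$ in opposite directions. Likewise, $J_1$ and $J_2$ leave $x$ in opposite directions.

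Now take the four rectangles at a vertex of $P$ over a sector $x$. They lie alternately above and below $x$. Their four arcs $I$ follow one another in the same direction and close up, so they cover the binding. Let $\alpha^+$ and $\alpha^-$ be the arcs of $L$ immediately above and below $x$. For a rectangle above $x$, the arc $I$ misses the endpoints of $\alpha^+$. Since $\alpha^+$ and $\alpha^-$ are interleaved, it contains at most one endpoint of $\alpha^-$. The symmetric statement holds for a rectangle below $x$. All four endpoints are covered, so each $I$ contains exactly one of them.

Thus none of the four rectangles can be extended across $x$. Rigidity and emptiness are symmetric in $\varphi$ and $\theta$, so the same holds at gaps. No rectangle of $P$ can be extended across any of its sides.
\end{proof}

\end{document}
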